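\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ssum}{\sideset{}{^*}\sum}

\begin{document}

\title[The variance of a mixed moment]
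{The variance of the mixed moment of Hecke eigenforms of arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a power saving for the variance of the mixed $(2,2)$-moment of two
Hecke eigenforms, where one form runs through a single weight and the other is
any eigenform of any weight. With an average over the weight we obtain stronger
bounds and an asymptotic formula. When both forms vary, we find the order of the
variance for all relative sizes of the weights. The results are unconditional
and apply to triple product $L$-functions.
\end{abstract}

\maketitle

\section{Introduction}

Hecke eigenforms of large weight are expected to take their values like
independent Gaussian random functions, and low moments are the first test of this
prediction. Put $\Gamma=\operatorname{SL}_2(\mathbb Z)$ and
$\X=\Gamma\backslash\mathbb H$. We identify $\X$ with the standard fundamental
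domain, which has volume $\pi/3$ for $\dd\mu=y^{-2}\dd x\dd y$. For even
$k\geq12$, let $H_k$ be a Hecke basis of the cusp forms of weight $k$. To
$f\in H_k$ and $g\in H_\ell$ we attach $F=y^{k/2}f$ and $G=y^{\ell/2}g$, scaled
so that $\dd\mu_f=\frac3\pi|F|^2\dd\mu$ and $\dd\mu_g=\frac3\pi|G|^2\dd\mu$ are
probability measures.

Holowinsky and Soundararajan \cite{HS} showed that $\mu_f$ tends to the uniform
measure as $k\to\infty$. For the fourth moment, Blomer, Khan, and Young
\cite{BKY} obtained
\begin{equation}\label{eqn:BKY}
  \|G\|_4^4\ll\ell^{1/3+\varepsilon}.
\end{equation}
The correlation between the masses of two forms is measured by
\[
  \cD(f,g)=\frac3\pi\int_\X|F|^2|G|^2\dd\mu-1=\mu_f(\psi_g),
  \qquad \psi_g=|G|^2-1.
\]
Huang \cite{Huang1} conjectured that $\cD(f,g)\to0$ for $f\neq g$ as
$\max(k,\ell)\to\infty$, and deduced this from the generalized Riemann and
Ramanujan conjectures. Unconditionally, he proved \cite[Theorem 1.1]{Huang2}
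\begin{equation}\label{eqn:Huang}
  \Var(K;g):=\frac1{K^2}\sum_{K<k\leq2K}\sum_{f\in H_k}\cD(f,g)^2
  \ll\ell^{4/3}K^{-1+\varepsilon}
  \qquad(\ell\leq K^{3/4-\varepsilon}).
\end{equation}
We know of no later improvement of \eqref{eqn:Huang}. Here we lower the exponent
of $\ell$, remove the restriction on $\ell$, and obtain a power saving without
the average over $k$.

\subsection{The variance}

Our first result holds for every $\ell$, however large in terms of $K$.

\begin{theorem}\label{thm:var}
Let $K\geq12$, let $\ell\geq12$ be even, and let $g\in H_\ell$. Then
\[
  \Var(K;g)\ll_\varepsilon
  \begin{cases}
    \ell^{35/72}K^{-1+\varepsilon}, & \ell\leq K,\\
    \ell^{23/72}K^{-5/6+\varepsilon}, & K<\ell\leq K^{3/2},\\
    K^{-17/48+\varepsilon}, & \ell>K^{3/2}.
  \end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:single}
For all even $k,\ell\geq12$ and every $g\in H_\ell$,
\[
  \frac1k\sum_{f\in H_k}\cD(f,g)^2\ll_\varepsilon k^{-1/80+\varepsilon}.
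\]
\end{theorem}

The asymptotic formulas involve weights. Fix a smooth function $W\geq0$, not
identically zero, supported in $[-1/2,2]$. For large $K$ and
$K^{1/4}\leq\Delta\leq K$, let $(\omega_k)$ be the probability distribution on
the even integers that is proportional to $W((k-K)/\Delta)$. Put
\[
  L_f=L(1,\sym^2f),\qquad
  b_k(t)=\frac{\Gamma(k-\frac12+it)\Gamma(k-\frac12-it)}{\Gamma(k)\Gamma(k-1)},
  \qquad \bar b_{K,\Delta}=\sum_k\omega_kb_k .
\]
Let $\phi$ run through a real orthonormal basis of Hecke--Maass cusp forms, and
let $E_t=E(\cdot,1/2+it)$, with $L(s,E_t)=\zeta(s+it)\zeta(s-it)$. The symbol
$\sum^*_u$ means the sum over $u=\phi$ plus $\frac1{4\pi}\int_{\mathbb R}\dd t$
over $u=E_t$, and $t_u$ is the spectral parameter. On the space $L_0^2$ of real
functions in $L^2(\X)$ of mean zero, define
\[
  \cV_{K,\Delta}(\psi)=\frac2\pi\sum_k\omega_k\sum_{f\in H_k}L_f\,\mu_f(\psi)^2,
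  \quad
  \cQ_{K,\Delta}(\psi)=\ssum_uL(\tfrac12,u)\,\bar b_{K,\Delta}(t_u)
  |\langle\psi,u\rangle|^2 .
\]
We omit the index $\Delta$ when $\Delta=K$. Thus $\cV_K(\psi_g)$ is a weighted
form of $K\Var(K;g)$.

\begin{theorem}\label{thm:asym}
Let $K$ be large and $\ell\leq3K$. For every $g\in H_\ell$,
\[
  \cV_K(\psi_g)^{1/2}=\cQ_K(\psi_g)^{1/2}
  +O\big(K^{-1/24+\varepsilon}+K^\varepsilon(\ell/K)^{1/4}\|G\|_4^2\big).
\]
The mean square of $\cV_K(\psi_g)^{1/2}-\cQ_K(\psi_g)^{1/2}$ over $g\in H_\ell$
is $O(K^{-1/12+\varepsilon})$.
\end{theorem}

By \eqref{eqn:BKY}, the error tends to zero for every $g$ if
$\ell\leq K^{3/5-\varepsilon}$. On average over $g$ the main term can be
evaluated, and this gives the exact exponent of the variance.

\begin{theorem}\label{thm:both}
Let $K\geq K'$ be large, and let $\omega_k$, $\omega'_\ell$ be the weights of
$\cV_K$, $\cV_{K'}$. Then
\[
  \sum_{k,\ell}\omega_k\omega'_\ell\sum_{\substack{f\in H_k\\ g\in H_\ell}}
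  L_fL_g\cD(f,g)^2
  =\frac{\pi^4}{36}\sum_\phi L(\tfrac12,\phi)^2\,\bar b_K(t_\phi)\bar b_{K'}(t_\phi)
  +O\big(K'^{\,23/24+\varepsilon}\big),
\]
and the main term is $K'^{\,1+o(1)}$. Consequently, for all large $K$ and $K'$,
in either order,
\begin{equation}\label{eqn:sharp}
  \frac1{K'^{\,2}}\sum_{K'<\ell\leq2K'}\sum_{g\in H_\ell}\Var(K;g)
  =\max(K,K')^{-1+o(1)}.
\end{equation}
\end{theorem}

\begin{remark}
By \eqref{eqn:sharp}, the optimal bound
$\Var(K;g)\ll\max(K,\ell)^{-1+\varepsilon}$ holds for almost all $g$. We do not
prove it for every $g$. By Theorem \ref{thm:asym} with $K=\ell^2$ and
\eqref{eqn:Watson} below, that statement would imply
$L(\frac12,\phi)^2L(\frac12,\sym^2g\times\phi)\ll\ell^{1+\varepsilon}$ for
$t_\phi\asymp\ell^{1/2}$. This product has conductor about $\ell^7$, so such a
bound lies beyond the Weyl exponent. Huang's conjecture for individual pairs is
not settled here either.
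\end{remark}

\begin{remark}
Our exponents use Ki's $L^4$ bound for Maass forms \cite{Ki}, which enters only
through Lemma \ref{lem:spectral}. The weaker bound
$\|\phi\|_4\ll t_\phi^{3/152+\varepsilon}$ of Humphries and Khan \cite{HK} would
cost a factor $T^{1/304}$ in that lemma. Theorems \ref{thm:var} and
\ref{thm:single} would still give a power saving for all $\ell$.
\end{remark}

\subsection{An application to triple product $L$-functions}

Expanding $fg$ in $H_{k+\ell}$ and applying Watson's formula \cite{Watson} gives
(see \cite[\S2.3]{BKY} or \cite[\S1.2]{Huang2})
\begin{equation}\label{eqn:triple}
  \frac{2\pi^2}{k+\ell-1}\sum_{h\in H_{k+\ell}}
  \frac{L(\frac12,f\times g\times h)}{L_h}
  =\frac{2L_fL_g}{\zeta(2)}\big(1+\cD(f,g)\big).
\end{equation}
Chebyshev's inequality and Theorem \ref{thm:single} therefore give the following
result. The corresponding statements in \cite{Huang2} require
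$\ell\leq k^{3/4-\varepsilon}$ and exclude some weights $k$.

\begin{corollary}
Let $k,\ell\geq12$ be even and $g\in H_\ell$. For all but
$O_\varepsilon(k^{1-1/240+\varepsilon})$ forms $f\in H_k$, the left side of
\eqref{eqn:triple} equals $2\zeta(2)^{-1}L_fL_g(1+O(k^{-1/240}))$, and
$L(\frac12,f\times g\times h)\neq0$ for some $h\in H_{k+\ell}$.
\end{corollary}

\subsection{Quantum variance at small scales}

Luo and Sarnak \cite{LS} evaluated the limit of $\cV_K(\psi)$ for a class of
fixed test functions. Observables shrinking to the cusp were treated by
Nordentoft, Petridis, and Risager \cite{NPR}, and the vertical geodesic by Zenz
\cite{Zenz}. We need a formula that assumes no smoothness of $\psi$. Fix a small
$\delta>0$ and put
\[
  Z=K^\delta,\qquad Y_0=K^{1/2}Z^{-10},\qquad r=Z^4K^{-1/2}.
\]
The letter $C$ denotes absolute constants.

\begin{theorem}\label{thm:QV}
Let $K$ be large. There is a set $\cN\subset\{z\in\X:y\leq Y_0\}$, contained in
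the $r$-neighbourhood of $O(Z^C)$ geodesics of $\mathbb H$, such that for all
$\psi\in L_0^2$,
\[
  \big(\cV_K(\psi)^{1/2}-\cQ_K(\psi)^{1/2}\big)^2
  \ll Z^C\int_\cN\psi^2\dd\mu+Z^CK^{1/6}\int_{y>Y_0}\psi^2\dd\mu
  +K^{-10}\|\psi\|_2^2 .
\]
\end{theorem}

Write $B(z,\tau)$ for a hyperbolic disc in $\mathbb H$. We call $\psi$
\emph{diffuse} if $\int_\X y|\psi|\dd\mu\leq1$ and
$\int_{B(z,\tau)}|\psi|\dd\mu\leq\tau$ for all $z\in\mathbb H$ and
$0<\tau\leq1/10$.

\begin{theorem}\label{thm:short}
Let $K$ be large, and let $\psi\in L_0^2$ be diffuse and supported in $y\leq Y$,
where $2\leq Y\leq Y_0$. Then $\cV_K(\psi)=\cQ_K(\psi)+O(Z^CK^{1/2})$. For
$K^{1/4}\leq\Delta\leq K^{1/2}$,
\[
  \cV_{K,\Delta}(\psi)=\cQ_{K,\Delta}(\psi)
  +O\big(Z^C(K^{3/2}\Delta^{-5/2}+Y^4K^{1/2})\big).
\]
\end{theorem}

The proof of \eqref{eqn:Huang} expands $\psi_g$ spectrally and takes absolute
values. We keep the cancellation between the spectral components by writing the
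kernel of $\cV$ as a sum over pairs of integral matrices of equal determinant.
This way of expressing a fourth moment is due to Khayutin and Steiner \cite{KS},
who used it for upper bounds. It is close to Nelson's use of the theta
correspondence for quantum variance \cite{Nelson}. We use an exact form of it,
whose diagonal produces $\cQ$. The remainder is supported near Hecke
correspondences of small negative determinant, and the symmetry
$z\mapsto-\bar z$ then confines it to $\cN$.

\subsection{Plan for this paper}

Section \ref{sec:prelim} collects the tools. Section \ref{sec:var} deduces
Theorems \ref{thm:var}--\ref{thm:both} from Theorems \ref{thm:QV} and
\ref{thm:short}, which are proved in Section \ref{sec:QV}.

\medskip
\textbf{Notation.}
The values of $\varepsilon$ (small), $A$ (large) and $C$ may change from line to
line. Implied constants may depend on $\varepsilon,\delta,A,W$ and on orders of
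differentiation, but never on $\ell$ or $g$. \emph{Negligible} means $O(K^{-A})$
for every $A$. For points $z,w$ we write $y=\Im z$ and $v=\Im w$. Hecke
eigenvalues $\lambda(n)$ are normalized analytically, and $e(x)=e^{2\pi ix}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spectral estimates}

We use the following known results, for $T\geq1$:
\begin{gather}
  0\leq L(\tfrac12,u)\ll(1+|t_u|)^{1/3+\varepsilon},\label{eqn:Weyl}\\
  \sum_{t_\phi\leq T}L(\tfrac12,\phi)^2=T^{2+o(1)}\quad(T\to\infty),\qquad
  \ssum_{|t_u|\leq T}L(\tfrac12,u)^{12}\ll T^{4+\varepsilon},\label{eqn:moments}\\
  \ssum_{|t_u|\leq T}|u(z)|^2\ll T^2+Ty\qquad(z\in\X),\label{eqn:local}\\
  u=u^*+O(y^{1/2})\ \text{on }\X,\quad\text{with}\quad
  \|u^*\|_4\ll(1+|t_u|)^\varepsilon.\label{eqn:L4}
\end{gather}
For cusp forms, \eqref{eqn:Weyl} is in \cite{KatokSarnak,Ivic} and
\eqref{eqn:moments} is in \cite{Motohashi,Jutila}. For $E_t$ they follow from
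Weyl's bound and from $\int_0^T|\zeta(\frac12+it)|^{12}\dd t\ll T^{2+\varepsilon}$
\cite{HB}. For \eqref{eqn:local} see \cite[Proposition 7.2]{Iwaniec}. In
\eqref{eqn:L4}, $\phi^*=\phi$ \cite[Theorem 1]{Ki}, and $E_t^*$ is the truncated
Eisenstein series \cite[\S1.2]{Humphries}. We also use $L_f=k^{o(1)}$ \cite{HL}
and the bound \cite[Theorem 1.1]{KS}
\begin{equation}\label{eqn:KS}
  \sum_{f\in H_k}|F(z)|^4\ll k^{1+\varepsilon}(1+y^2/k)\qquad(z\in\X).
\end{equation}

The product $b_k(t)=b_k(0)\prod_{j\geq0}(1+t^2/(k-\frac12+j)^2)^{-1}$ shows that
$b_k(t)\asymp1$ for real $t\ll\sqrt k$, and that $b_k(t)\ll e^{-|t|/\sqrt k}$ in
the strip $|\Im t|\leq\sqrt k$. Hence
\begin{equation}\label{eqn:b}
  b_k^{(j)}(t)\ll k^{-j/2}e^{-|t|/\sqrt k}\quad(t\in\mathbb R),\qquad
  \cQ_K(\psi)\ll K^{1/6+\varepsilon}\|\psi\|_2^2,
\end{equation}
the latter by \eqref{eqn:Weyl}. Watson's formula reads (see \cite[\S2.3]{BKY})
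\begin{equation}\label{eqn:Watson}
  \mu_g(\phi)^2\asymp\frac{b_\ell(t_\phi)}{\ell}\,
  \frac{L(\frac12,\phi)L(\frac12,\sym^2g\times\phi)}{L_g^2\,L(1,\sym^2\phi)}.
\end{equation}
With its Rankin--Selberg analogue and the convexity bound, it gives
\begin{equation}\label{eqn:decay}
  \mu_g(u)\ll(\ell+|t_u|)^Ce^{-|t_u|/(2\sqrt\ell)}.
\end{equation}

\begin{lemma}\label{lem:spectral}
Let $T,\Theta\geq1$. If $\int_\X y^{1/2}|\varphi|\dd\mu\ll1$ and
$\|\varphi\|_2^2\ll\Theta$, then
\[
  \ssum_{|t_u|\leq T}L(\tfrac12,u)|\langle\varphi,u\rangle|^2
  \ll T^{1/3+\varepsilon}\Theta^{23/24}.
\]
\end{lemma}

\begin{proof}
Since $\|\varphi\|_{4/3}^2\leq\|\varphi\|_1\|\varphi\|_2$, \eqref{eqn:L4} gives
$|\langle\varphi,u\rangle|^2\ll T^\varepsilon\Theta^{1/2}$. By
\eqref{eqn:moments}, the terms with $L(\frac12,u)>V$ contribute
$O(T^{4+\varepsilon}V^{-11}\Theta^{1/2})$. By Bessel's inequality the others
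contribute $O(V\Theta)$. Take $V=T^{1/3}\Theta^{-1/24}$.
\end{proof}

\subsection{Fourier expansions}

Put $\Phi_\ell(X)=X^{\ell-1}e^{-X}/\Gamma(\ell)$. By Stirling's formula,
$\Phi_\ell(X)\ll\ell^{-1/2}e^{-|X-\ell|/\sqrt\ell}$ for $X>0$, and
$\Phi_\ell(X)\ll e^{-X/2}$ for $X\geq10\ell$. We have \cite[\S2.1]{BKY}
\begin{equation}\label{eqn:Fourier}
  \frac3\pi|G(z)|^2=\frac{2\pi^2y}{L_g}
  \Big|\sum_{n\geq1}\lambda_g(n)\Phi_\ell(4\pi ny)^{1/2}e(nx)\Big|^2 .
\end{equation}
It is important that parts (i) and (ii) of the next lemma lose no factor
$\ell^\varepsilon$. To achieve this we compare a sieve bound with $L_g$, as in
\cite{HS}.

\begin{lemma}\label{lem:mass}
Let $g\in H_\ell$, $z\in\X$, $Y\geq1$ and $0<\tau\leq1/10$. Then
\begin{enumerate}
\item[(i)] $\mu_g(\{y>Y\})\ll Y^{-1+\varepsilon}$;
\item[(ii)] $\int_{B(z,\tau)}|G|^2\dd\mu\ll\tau y^\varepsilon$;
\item[(iii)] $|G(z)|^2\ll\ell^\varepsilon(\sqrt\ell/y+y/\sqrt\ell)$ if
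$y\leq\ell$, and $|G(z)|\ll e^{-y}$ if $y\geq\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (iii) follows from \eqref{eqn:Fourier} and Deligne's bound. Let
$\Psi(y)=\int_0^1|G(x+iy)|^2\dd x$. For $y,Y\geq\ell^{1/5}$, Parseval's identity
and Deligne's bound give
\[
  \Psi(y)\ll y^{1+\varepsilon},\qquad
  \int_Y^\infty\Psi(y)\frac{\dd y}{y^2}
  \ll\frac1{L_g}\sum_n\lambda_g(n)^2\int_{4\pi nY}^\infty\Phi_\ell(X)\frac{\dd X}X
  \ll Y^{-1+\varepsilon}.
\]

We claim that $\Psi(y)\ll1$ for $1/2\leq y\leq\ell^{1/5}$. Only $n\asymp\ell/y$
matter, and we split this range into intervals of length
$\sqrt\ell/y\geq\ell^{3/10}$. By Shiu's theorem \cite{Shiu}, the mean of
$\lambda_g(n)^2$ on each of them is
\[
  \ll\frac1{\log\ell}\exp\Big(\sum_{p\leq\ell}\frac{\lambda_g(p)^2}p\Big)
  \asymp\exp\Big(\sum_{p\leq\ell}\frac{\lambda_g(p^2)}p\Big)
  \asymp L(\sigma_1,\sym^2g),\qquad \sigma_1=1+\frac1{\log\ell}.
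\]
Thus $\Psi(y)\ll L(\sigma_1,\sym^2g)/L_g$. For $1\leq\sigma\leq\sigma_1$ we have
\[
  \frac{L'}L(\sigma,\sym^2g)=\sum_\varrho\Re\frac1{\sigma-\varrho}+O(\log\ell),
\]
where $\varrho$ runs over the nontrivial zeros. These satisfy
$|1-\varrho|\gg1/\log\ell$, by \cite[Theorem 5.44]{IK} and the appendix to
\cite{HL}. Hence $0\leq\Re(\sigma-\varrho)^{-1}\ll\Re(\sigma_1-\varrho)^{-1}$.
At $\sigma_1$ the left side is $O(\log\ell)$ by Deligne's bound, so it is
$O(\log\ell)$ on all of $[1,\sigma_1]$. Therefore
$L(\sigma_1,\sym^2g)\asymp L_g$. This proves the claim, and (i) follows.

The integral in (ii) is
$\ll(1+\tau y)\int_{ye^{-\tau}}^{ye^\tau}\Psi(v)v^{-2}\dd v$. Use
$\Psi(v)\ll v^{1+\varepsilon}$ if $\tau y\leq1$, and use (i) otherwise.
\end{proof}

Summing (i) and (iii) over dyadic ranges of $y$ gives (cf.
\cite[Theorem 1.8]{BKY})
\begin{equation}\label{eqn:cuspL4}
  \int_{y>Y}|G|^4\dd\mu\ll\ell^\varepsilon
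  \Big(\frac{\sqrt\ell}{Y^2}+\frac1{\sqrt\ell}\Big),\qquad
  \int_{y>\sqrt\ell}y|G|^4\dd\mu\ll\ell^{1/2+\varepsilon}.
\end{equation}
We also need the standard large sieve inequality
\begin{equation}\label{eqn:sieve}
  \sum_{f\in H_k}\Big|\sum_{n\leq N}a_n\lambda_f(n)\Big|^2
  \ll k^\varepsilon(k+N)\sum_{n\leq N}|a_n|^2 .
\end{equation}
To see it, assume $N\geq k$ and integrate $|\sum_fc_fF|^2$ over the strip
$0\leq x\leq1$, $y>k/(100N)$. The strip covers $\X$ at most $O(N/k)$ times
\cite[Lemma 2.10]{Iwaniec}. This gives
$\sum_{n\leq N}|\sum_fc_fL_f^{-1/2}\lambda_f(n)|^2\ll N\sum_f|c_f|^2$, and
\eqref{eqn:sieve} follows by duality.

\subsection{Integral matrices}

Let $\cM_n$ be the set of integral $2\times2$ matrices of determinant $n$, modulo
$\pm1$. Given $z,w\in\X$, we give a real matrix
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ the
coordinates
\[
  \alpha(\gamma)=\frac{az+b-\bar w(cz+d)}{2i\sqrt{yv}},\qquad
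  \beta(\gamma)=\frac{az+b-w(cz+d)}{2i\sqrt{yv}}.
\]
Then $\det\gamma=|\alpha|^2-|\beta|^2$, and for $n>0$,
\begin{equation}\label{eqn:dist}
\begin{aligned}
  |\beta|&=\sqrt n\,\sinh\tfrac12\dist(\gamma z,w)&&\text{if }\det\gamma=n,\\
  |\alpha|&=\sqrt n\,\sinh\tfrac12\dist(\gamma\bar z,w)&&\text{if }\det\gamma=-n.
\end{aligned}
\end{equation}
The integral matrices form a lattice $\Lambda\subset\mathbb C^2$. It is
self-dual for the polarization
$[\gamma,\gamma']=2\Re(\alpha\bar\alpha'-\beta\bar\beta')$ of the determinant,
and so has constant covolume.

\begin{lemma}\label{lem:lattice}
Let $P\geq1$.
\begin{enumerate}
\item[(i)] Every nonzero point of $\Lambda$ has $|\alpha|+|\beta|\gg(yv)^{-1/2}$.
\item[(ii)] Every translate of the box $|\alpha|\leq P$, $|\beta|\leq1$ contains
$O(P^2+P\sqrt{yv}+y+v)$ points of $\Lambda$.
\item[(iii)] If some point of $\Lambda$ with nonzero determinant has
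$|\alpha|,|\beta|\leq P$, then the count in \textup{(ii)} is $O(P^2\sqrt{yv})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
  \alpha-\beta=(cz+d)\sqrt{v/y},\qquad \alpha+\bar\beta=(a-c\bar w)\sqrt{y/v}.
\]
Nonzero points of $\mathbb Z+\mathbb Zz$ and $\mathbb Z+\mathbb Zw$ have modulus
at least $1$. This gives (i) if $(c,d)\neq(0,0)$. Otherwise (i) follows from the
definition of $\alpha$.

A disc of radius $R$ contains $O((1+R)(1+R/v))$ points of
$\mathbb Z+\mathbb Zw$. If $v\leq y$, the second identity leaves
$O((1+P\sqrt{v/y})(1+P/\sqrt{yv}))$ choices for $(a,c)$. The condition on
$\beta$ then puts $b-dw$ in a disc of radius $2\sqrt{yv}$, which leaves $O(y)$
choices for $(b,d)$. If $y\leq v$, choose $(c,d)$ first and then $(a,b)$. This
proves (ii).

Under the hypothesis of (iii), the two identities give
$\sqrt{y/v}+\sqrt{v/y}\ll P$, that is, $y+v\ll P\sqrt{yv}$.
\end{proof}

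\subsection{The kernel of the variance}

Put $\zeta^*(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$ and
\[
  \widetilde V_k(s)=2(2s-1)\zeta^*(2s)\frac{\Gamma(k-1+s)}{(4\pi)^s\,\Gamma(k-1)},
  \qquad V_k(n)=\frac1{2\pi i}\int_{(2)}\widetilde V_k(s)n^{-s}\dd s .
\]
The only pole of $\widetilde V_k$ in $\Re s>1-k$ is a simple pole at $0$, with
residue $1$. Moving the contour gives, for real $k\asymp K$ and $n>0$,
\begin{equation}\label{eqn:V}
  (k\partial_k)^i(n\partial_n)^jV_k(n)\ll(1+n/K)^{-A}.
\end{equation}

\begin{lemma}\label{lem:kernel}
We have
\begin{equation}\label{eqn:kernel}
  \frac{18}{\pi^3}\sum_{f\in H_k}L_f|F(z)F(w)|^2
  =\frac{k-1}{4\pi}\sum_{n\geq1}\frac{V_k(n)}n
  \sum_{\gamma,\gamma'\in\cM_n}
  \bigg(\frac n{\alpha(\gamma)\overline{\alpha(\gamma')}}\bigg)^k .
\end{equation}
\end{lemma}

\begin{proof}
For $f,f'\in H_k$, the Rankin--Selberg function
\[
  \zeta^*(2s)(4\pi)^{-s}\Gamma(k-1+s)\sum_n\lambda_f(n)\lambda_{f'}(n)n^{-s}
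\]
is invariant under $s\mapsto1-s$. In $\Re s\geq1/2$ its only possible pole is at
$s=1$, with residue $\delta_{f,f'}\Gamma(k)L_f/(4\pi^2)$. Its product with
$2s-1$ integrates to zero on $\Re s=1/2$. Hence
\[
  \sum_n\lambda_f(n)\lambda_{f'}(n)V_k(n)=\delta_{f,f'}\frac{(k-1)L_f}{2\pi^2}.
\]
The $n$-th Hecke operator applied to the Bergman kernel gives the classical
formula
\[
  \frac3\pi\sum_{f\in H_k}\lambda_f(n)F(z)\overline{F(w)}
  =\frac{k-1}{4\pi}\,n^{(k-1)/2}\sum_{\gamma\in\cM_n}\alpha(\gamma)^{-k}.
\]
Take the squared modulus, multiply by $V_k(n)$ and sum over $n$.
\end{proof}

\section{The variance}\label{sec:var}

Here we assume Theorems \ref{thm:QV} and \ref{thm:short}. We take $\delta$ small
in terms of $\varepsilon$ and absorb powers of $Z$ into $K^\varepsilon$. Since
$|\cD(f,g)|\leq1+\|F\|_\infty^2$, we may suppose that $K$ and $k$ are large.

\subsection{The main term}

For $\psi\in L_0^2$ and $Y\geq2$ put
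\begin{equation}\label{eqn:split}
  \psi^\sharp=\psi\,\mathbf 1_{y>Y}
  -\Big(Y\int_{y>Y}\psi\dd\mu\Big)\mathbf 1_{Y/2<y\leq Y},
  \qquad\psi^\flat=\psi-\psi^\sharp .
\end{equation}
Both functions lie in $L_0^2$. They are supported in $y>Y/2$ and $y\leq Y$
respectively, and $\|\psi^\sharp\|_2^2\leq2\int_{y>Y}\psi^2\dd\mu$. If
$Y\leq Y_0$, Lemma \ref{lem:mass} shows that $\psi_g^\sharp$ and $\psi_g^\flat$
are $O(|G|^2+K^\varepsilon)$, and that $K^{-\varepsilon}\psi_g^\flat$ is diffuse.

\begin{lemma}\label{lem:Q}
Let $2\leq Y\leq Y_0$ and $\Theta=\min(\ell^{1/3},K^{1/2})$. Then
\[
  \cQ_{K,\Delta}(\psi_g^\flat)\ll K^{1/6+\varepsilon}\Theta^{23/24}
  \leq K^{31/48+\varepsilon}.
\]
If $\ell\leq K$, then $\cQ_K(\psi_g)\ll\ell^{35/72}K^\varepsilon$.
\end{lemma}

\begin{proof}
For the second bound, \eqref{eqn:decay} restricts the spectrum to
$|t_u|\leq\ell^{1/2}K^\varepsilon$. Apply Lemma \ref{lem:spectral} to $\psi_g$
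and use \eqref{eqn:BKY}.

For the first bound, \eqref{eqn:local} and \eqref{eqn:b} restrict the spectrum
to $|t_u|\leq T=K^{1/2+\varepsilon}$. If $\ell\leq K^{3/2}$, apply Lemma
\ref{lem:spectral} to $K^{-\varepsilon}\psi_g^\flat$ and use \eqref{eqn:BKY}.
Otherwise let $\varphi(z)$ be the mean of $K^{-\varepsilon}\psi_g^\flat$ over
$B(z,\tau)$, where $\tau=1/(10T)$. This averaging multiplies each $u$ with
$|t_u|\leq T$ by the mean of $v^{1/2+it_u}$ over $B(i,\tau)$, which is at least
$1/2$. Diffuseness gives $\int_\X y|\varphi|\dd\mu\ll1$ and
$\|\varphi\|_\infty\ll T$, so $\|\varphi\|_2^2\ll T$. Now apply Lemma
\ref{lem:spectral} to $\varphi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:asym}}

We estimate the right side of Theorem \ref{thm:QV} for $\psi=\psi_g$. Using
Lemma \ref{lem:mass}(iii) if $\ell\leq Y_0$, and \eqref{eqn:cuspL4} if
$Y_0<\ell\leq3K$, we get
\[
  K^{1/6}\int_{y>Y_0}\psi_g^2\dd\mu\ll K^{1/6-1/4+\varepsilon}
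  =K^{-1/12+\varepsilon}.
\]
A geodesic has length $O(\log K)$ in the region $1/2\leq y\leq K$. Hence
\begin{equation}\label{eqn:volN}
  \vol(\cN)\ll K^{-1/2+\varepsilon}.
\end{equation}
Put $\tau=\ell^{-1/2}$. The mean value inequality for the holomorphic function
$g^2$ gives $|G(z)|^4\ll\ell\int_{B(z,\tau)}|G|^4\dd\mu$. Any disc of radius
$\tau$ meets $\cN$ in measure $O(K^\varepsilon r\tau)$. The
$\tau$-neighbourhood of the fundamental domain covers $\X$ with multiplicity
$O(1+\tau y)$. By Fubini's theorem and \eqref{eqn:cuspL4},
\begin{equation}\label{eqn:restrict}
  \int_\cN|G|^4\dd\mu\ll K^\varepsilon\ell r\tau\int_\X(1+\tau y)|G|^4\dd\mu
  \ll K^\varepsilon(\ell/K)^{1/2}\|G\|_4^4 .
\end{equation}
This proves the first assertion.

For the second it suffices to show that $\int_\cN|G|^4\dd\mu$ has mean
$O(K^{-1/4+\varepsilon})$ over $H_\ell$. By \eqref{eqn:KS}, $|G(z)|^4$ has mean
$O(\ell^\varepsilon)$ when $y\leq\sqrt\ell$. By \eqref{eqn:cuspL4}, the integral
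of $|G|^4$ over $y>\sqrt\ell$ is $O(\ell^{-1/2+\varepsilon})$. If
$\ell>K^{1/2}$, the claim follows from \eqref{eqn:volN}. If $\ell\leq K^{1/2}$,
it follows from \eqref{eqn:restrict}, because $\|G\|_4^4$ has mean
$O(\ell^\varepsilon)$. \qed

\subsection{Proof of Theorem \ref{thm:var}}

Take $W\geq1$ on $[0,1]$, so that
$\Var(K;g)\ll K^{-1+\varepsilon}\cV_K(\psi_g)$. For $\ell\leq K$ the result
follows from Theorem \ref{thm:asym}, Lemma \ref{lem:Q} and \eqref{eqn:BKY}.

For $\ell>K$, split $\psi_g$ at $Y=Y_0$. We apply Theorem \ref{thm:QV} if
$\ell\leq K^{3/2}$ and Theorem \ref{thm:short} otherwise, and obtain
\[
  \cV_K(\psi_g^\flat)\ll\cQ_K(\psi_g^\flat)+K^\varepsilon\Theta
  \ll K^{1/6+\varepsilon}\Theta^{23/24}.
\]
For $\psi_g^\sharp$, use Lemma \ref{lem:mass}(iii) for $f$ and (i) for $g$. A
dyadic range $y\asymp Y'$ with $Y_0\ll Y'\ll K$ contributes
\[
  \ll K^\varepsilon\big(\sqrt K/Y'+Y'/\sqrt K\big)/Y'\ll K^{-1/2+\varepsilon}
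\]
to $\mu_f(\psi_g^\sharp)$, and $y>k$ contributes negligibly. Thus
$\cV_K(\psi_g^\sharp)\ll K^\varepsilon$, and
$\Var(K;g)\ll K^{-5/6+\varepsilon}\Theta^{23/24}$. \qed

\subsection{Proof of Theorem \ref{thm:single}}

Take $W(0)>0$, $K=k$, $\Delta=K^{41/120}$ and $Y=K^{1/100}$. Then
$K^{3/2}\Delta^{-5/2}=K^{31/48}$ and $Y^4K^{1/2}<K^{31/48}$. By positivity,
Theorem \ref{thm:short} and Lemma \ref{lem:Q},
\[
  \frac1k\sum_{f\in H_k}\mu_f(\psi_g^\flat)^2
  \ll K^{-1+\varepsilon}\Delta\,\cV_{K,\Delta}(\psi_g^\flat)
  \ll K^{-1+\frac{41}{120}+\frac{31}{48}+\varepsilon}=K^{-1/80+\varepsilon}.
\]
By Minkowski's inequality, \eqref{eqn:KS} and Lemma \ref{lem:mass},
\[
  \Big(\frac1k\sum_{f\in H_k}\mu_f(\psi_g^\sharp)^2\Big)^{1/2}
  \ll k^\varepsilon\int_{Y/2<y\leq k}(1+|G|^2)\Big(1+\frac y{\sqrt k}\Big)\dd\mu
  +e^{-k}\ll\frac{k^\varepsilon}Y .
\]
Since $Y^{-2}=k^{-1/50}$, the theorem follows. \qed

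\subsection{Proof of Theorem \ref{thm:both}}

Let $\mathcal S=\sum_\phi L(\frac12,\phi)^2\bar b_K(t_\phi)\bar b_{K'}(t_\phi)$.
By \eqref{eqn:moments} and the bounds for $b_k$, we have
$\mathcal S=K'^{\,1+o(1)}$. The sum to be evaluated is $\frac\pi2\mathcal S_1$,
where
\[
  \mathcal S_1=\sum_\ell\omega'_\ell\sum_{g\in H_\ell}L_g\cV_K(\psi_g),
  \qquad\text{and we put}\qquad
  \mathcal S_2=\sum_\ell\omega'_\ell\sum_{g\in H_\ell}L_g\cQ_K(\psi_g).
\]
Theorem \ref{thm:asym} and Minkowski's inequality give
$\mathcal S_1^{1/2}=\mathcal S_2^{1/2}+O(K'^{\,11/24+\varepsilon})$.

We have $|\langle\psi_g,u\rangle|=\frac\pi3|\mu_g(u)|$. By \eqref{eqn:decay} we
may restrict $\mathcal S_2$ to $|t_u|\leq T=K'^{\,1/2+\varepsilon}$. Its
cuspidal part is then
\[
  \frac{\pi^3}{18}\sum_{t_\phi\leq T}L(\tfrac12,\phi)\,\bar b_K(t_\phi)\,
  \cV_{K'}(\phi).
\]
Apply Theorem \ref{thm:QV} to $\phi$, with $K'$ in place of $K$. These $\phi$
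are exponentially small for $y>K'$. Hence \eqref{eqn:local} and
\eqref{eqn:volN} give
\[
  \sum_{t_\phi\leq T}\big(\cV_{K'}(\phi)^{1/2}-\cQ_{K'}(\phi)^{1/2}\big)^2
  \ll K'^{\,2/3+\varepsilon}.
\]
Here $\cQ_{K'}(\phi)=L(\frac12,\phi)\bar b_{K'}(t_\phi)$. By \eqref{eqn:Weyl}
and Minkowski's inequality, the square root of the cuspidal part is
$(\pi^3\mathcal S/18)^{1/2}+O(K'^{\,5/12+\varepsilon})$.

For the continuous part, let $\varphi_t$ equal $E_t$ on $y\leq3K'$, and on
$y>3K'$ let it be the constant that makes its mean zero. By \eqref{eqn:L4} this
constant is $O(K'^{\,1/2})$, and $\|\varphi_t\|_2\ll K'^{\,\varepsilon}$. By
Lemma \ref{lem:mass}(iii), $\mu_g(E_t-\varphi_t)$ is exponentially small.
Theorem \ref{thm:QV} and \eqref{eqn:b}, applied to the real and imaginary parts
of $\varphi_t$, give
$\sum_\ell\omega'_\ell\sum_gL_g|\mu_g(E_t)|^2\ll K'^{\,1/6+\varepsilon}$. By
\eqref{eqn:Weyl} the continuous part is $O(K'^{\,5/6+\varepsilon})$.

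Altogether
$\mathcal S_1^{1/2}=(\pi^3\mathcal S/18)^{1/2}+O(K'^{\,11/24+\varepsilon})$, and
squaring gives the formula. Both sides of \eqref{eqn:sharp} are symmetric in $K$
and $K'$, so we may assume $K\geq K'$ there too. The upper bound follows on
taking $W\geq1$ on $[0,1]$, and the lower bound on taking $W$ supported in
$(0,1)$. \qed

\section{Quantum variance}\label{sec:QV}

We now prove Theorems \ref{thm:QV} and \ref{thm:short}. Average
\eqref{eqn:kernel} with the weights $\omega_k$. Let $D(z,w)$ be the sum of the
terms with $\gamma=\gamma'$, and $\cO(z,w)$ the sum of the others. Then
\begin{equation}\label{eqn:D+O}
  \cV_{K,\Delta}(\psi)=\iint_{\X\times\X}(D+\cO)(z,w)\,\psi(z)\psi(w)
  \dd\mu z\dd\mu w .
\end{equation}
Define
\[
  R^+(z,w)=K\sum_{1\leq m\leq Z^4}\#\{\eta\in\cM_m:\dist(\eta z,w)\leq r\},
\]
and define $R^-$ in the same way with $\eta\in\cM_{-m}$ and
$\dist(\eta\bar z,w)$. Both kernels are symmetric, and
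$R^-(z,-\bar w)=R^+(z,w)$. The integral of $R^-$ against a function of $w$
unfolds to $K$ times a sum of integrals over $O(Z^8)$ discs of radius $r$. Hence
\begin{equation}\label{eqn:R}
  \int_\X R^-(z,w)\dd\mu w\ll Z^C,\qquad
  \int_\X R^-(z,w)|\psi(w)|\dd\mu w\ll Z^CK^{1/2}
\end{equation}
for every diffuse $\psi$.

\subsection{The diagonal contribution}

\begin{lemma}\label{lem:diag}
There is a kernel $D^*\ll R^-$ such that $D_0=D-D^*$ has the following
properties.
\begin{enumerate}
\item[(i)] If $\psi\in L_0^2$ is supported in $y\leq Y_0$, then
\[
  \iint D_0(z,w)\psi(z)\psi(w)\dd\mu z\dd\mu w
  =\cQ_{K,\Delta}(\psi)+O(K^{-A}\|\psi\|_1^2).
\]
\item[(ii)] If $y,v\leq Y_0$, then $D_0(z,w)-D_0(z,-\bar w)$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat each $k$ separately. By \eqref{eqn:dist},
$(n/|\alpha(\gamma)|^2)^k=\cosh^{-2k}\frac12\dist(\gamma z,w)$. The point-pair
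invariant $\frac{k-1}{4\pi}\cosh^{-2k}\frac12\dist(z,w)$ has Selberg transform
$b_k$, as one sees by integrating it against $v^s$ with two beta integrals. So
the diagonal acts on $u$ by the scalar
\[
  b_k(t)\sum_n\frac{\lambda_u(n)V_k(n)}{\sqrt n}
  =\frac{b_k(t)}{2\pi i}\int_{(2)}L(\tfrac12+s,u)\widetilde V_k(s)\dd s,
  \qquad t=t_u .
\]
Move the contour to $\Re s=-A$. The pole at $0$ gives $b_k(t)L(\frac12,u)$,
which produces $\cQ$. When $u=E_t$ there are also poles at $\frac12\pm it$.

\emph{The shifted integral.} Let $\epsilon_u=\pm1$ be the parity of $u$. The
functional equation is
\[
  L(\tfrac12+s,u)=(2\pi)^{2s}\,\mathcal G(s,t)
  \Big(\epsilon_u+\frac{\sin\pi s}{\cosh\pi t}\Big)L(\tfrac12-s,u),\qquad
  \mathcal G(s,t)=\prod_\pm\frac{\Gamma(\frac12-s\pm it)}{\Gamma(\frac12\pm it)}.
\]
On $\Re s=-A$, Stirling's formula gives
\[
  \widetilde V_k(s)\ll K^{-A}e^{-\frac32|s|},\qquad
  \partial_t^j\mathcal G(s,t)\ll|s|^{O_{A,j}(1)}(1+|t|)^{2A-j}.
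\]
It also bounds $\mathcal G(s,t)\sin\pi s/\cosh\pi t$ by
$(|s|+|t|)^{2A}e^{-\pi\max(|t|-|\Im s|,0)}$. So the term with $\sin\pi s$
contributes $O(K^{-A}e^{-|t|})$. The other term is
\[
  \epsilon_u\sum_{m\geq1}\frac{\lambda_u(m)}{\sqrt m}\kappa_m(t),\qquad
  \kappa_m(t)=\frac{b_k(t)}{2\pi i}\int_{(-A)}(4\pi^2m)^s\,\mathcal G(s,t)
  \widetilde V_k(s)\dd s .
\]
The function $\kappa_m$ is even and independent of $A$. Taking $2A\geq j$ and
using \eqref{eqn:b}, we get
\[
  \kappa_m^{(j)}(t)\ll m^{-A}K^{-j/2}e^{-|t|/(4\sqrt K)}.
\]
We may therefore discard the terms $m>Z^4$, and cut off the Fourier transform
$\int\kappa_m(t)e^{itx}\dd t$ smoothly to $|x|\leq r$, at a cost
$O(K^{-A}(1+|t|)^{-3})$. After this cut, $\kappa_m$ is the Selberg transform of
a point-pair invariant $k_m$ supported in $\dist\leq r$. The inversion formula
gives $k_m\ll K$. Put
\[
  D^*(z,w)=\sum_{m\leq Z^4}\frac1m\sum_{\eta\in\cM_{-m}}k_m(\eta\bar z,w)
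  \ll R^-(z,w).
\]
The eigenvalue of $D^*$ on $u$ equals the shifted integral up to
$O(K^{-A}(1+|t|)^{-3})$. By \eqref{eqn:local} this error is admissible in (i).
The odd part of $L^2(\X)$ is spanned by the odd cusp forms, for which
$L(\frac12,\phi)=0$. On these forms $D_0$ has eigenvalues
$O(K^{-A}t_\phi^{-3})$, so (ii) also follows from \eqref{eqn:local}.

\emph{The poles at $\frac12\pm it$.} Put
$\widehat\psi(s)=\int_\X\psi(z)E(z,s)\dd\mu z$, which vanishes at $s=1/2$. These
poles contribute to (i) the amount
\[
  \frac1{2\pi i}\int_{(1/2)}\zeta(2s)\widetilde V_k(s)
  \frac{\Gamma(k-1+s)\Gamma(k-s)}{\Gamma(k-1)\Gamma(k)}\,
  \widehat\psi(s)\widehat\psi(1-s)\dd s .
\]
Since $\zeta^*(2s)\widehat\psi(s)=\zeta^*(2-2s)\widehat\psi(1-s)$, the integrand
equals
\[
  2(2s-1)\zeta(2s)\zeta^*(2-2s)\,\widehat\psi(1-s)^2\,
  \frac{\Gamma(k-1+s)^2\,\Gamma(k-s)}{(4\pi)^s\,\Gamma(k-1)^2\,\Gamma(k)}.
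\]
This is holomorphic in $-A\leq\Re s\leq1/2$, because $\psi$ has mean zero. On
$\Re s=-A$ we have $\widehat\psi(1-s)\ll Y_0^{1+A}\|\psi\|_1$, and the last
quotient is $O(K^{-A})$. The integral is thus
$O(Y_0^2(Y_0^2/K)^A\|\psi\|_1^2)$, which is admissible since $Y_0^2/K=Z^{-20}$.
\end{proof}

\subsection{The off-diagonal contribution}\label{subsec:off}

Let $y,v\leq Y_0$. Write
$n/(\alpha(\gamma)\overline{\alpha(\gamma')})=\varrho e^{i\theta}$, and choose
the sign of $\gamma'$ so that $|\theta|\leq\pi/2$. Here
\[
  \varrho=(1+|\beta(\gamma)|^2/n)^{-1/2}(1+|\beta(\gamma')|^2/n)^{-1/2}\leq1 .
\]
Apart from terms whose total size is negligible, $\cO(z,w)$ involves only pairs
with
\begin{equation}\label{eqn:ranges}
  n\leq KZ,\qquad|\beta(\gamma)|,|\beta(\gamma')|\leq Z\sqrt{n/K},\qquad
  |\theta|\leq Z/\Delta .
\end{equation}
The first condition comes from \eqref{eqn:V} and the second from the factor
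$\varrho^k$. They leave $K^{O(1)}$ pairs. The third follows from Poisson
summation over even $k$, using \eqref{eqn:V} and
$\partial_k^j\varrho^k\ll K^{-j}$. By \eqref{eqn:ranges}, the nonzero matrix
$\eta=\gamma-\gamma'$ satisfies
\begin{equation}\label{eqn:eta}
  |\alpha(\eta)|\leq Z^2\sqrt n/\Delta,\qquad|\beta(\eta)|\leq2Z\sqrt{n/K}.
\end{equation}

Now let $\Delta=K$. Then $|\alpha(\eta)|\leq Z^3K^{-1/2}$, so $\det\eta\leq0$.
The value $0$ is excluded by Lemma \ref{lem:lattice}(i). Hence $\det\eta=-m$
with $1\leq m\leq Z^4$, and $\dist(\eta\bar z,w)\leq r$ by \eqref{eqn:dist}.
Also $|\beta(\eta)|\geq1$, which forces $n\gg K/Z^2$, so each term is $O(Z^2)$.
By Lemma \ref{lem:lattice}(ii) there are $O(Z^CK)$ choices of $\gamma$. We
conclude that
\begin{equation}\label{eqn:O}
  \cO(z,w)\ll Z^CR^-(z,w)+K^{-A}\qquad(\Delta=K).
\end{equation}

\subsection{The reflection symmetry}

Keep $\Delta=K$ and $y,v\leq Y_0$. The kernel $D+\cO$ is invariant under
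$w\mapsto-\bar w$, because $|F(-\bar w)|=|F(w)|$. By Lemma \ref{lem:diag}(ii),
so is $D^*+\cO$, up to a negligible error. Applying \eqref{eqn:O} at $(z,w)$ and
at $(z,-\bar w)$ gives
\begin{equation}\label{eqn:min}
  D^*+\cO\ll Z^C\min(R^-,R^+)+K^{-A}.
\end{equation}
Together with \eqref{eqn:D+O}, \eqref{eqn:R} and Lemma \ref{lem:diag}(i), this
proves the first assertion of Theorem \ref{thm:short}.

Let $\cN$ be the set of $z\in\X$ with $y\leq Y_0$ such that
$\dist(\nu\bar z,z)\leq2r$ for some $\nu\in\cM_{-m}$ with $1\leq m\leq Z^8$. If
$R^+(z,w)$ and $R^-(z,w)$ are both positive, then
$\dist(\eta\bar z,\eta'z)\leq2r$ for matrices $\eta,\eta'$ counted by them.
Applying the adjugate of $\eta'$ shows that $z\in\cN$. By symmetry $w\in\cN$.
Schur's test and \eqref{eqn:R} now give
\begin{equation}\label{eqn:bulk}
  \cV_K(\psi)-\cQ_K(\psi)\ll Z^C\int_\cN\psi^2\dd\mu+K^{-A}\|\psi\|_2^2
\end{equation}
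for every $\psi\in L_0^2$ supported in $y\leq Y_0$.

It remains to describe $\cN$. Let $z\in\cN$, let
$\nu=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be as above, and
use the coordinates with $w=z$. By \eqref{eqn:dist},
\[
  \alpha(\nu)=\frac{a+d}2+\frac{(a-d)x+b-c|z|^2}{2iy}\ll Z^8K^{-1/2},
  \qquad\beta(\nu)\ll Z^4 .
\]
Hence $a+d=0$. So $z\mapsto\nu\bar z$ is the reflection in a geodesic, and $z$
lies within $r$ of that geodesic. From $cz+d=\alpha-\beta\ll Z^4$ we get
$cy,d\ll Z^4$, and then $b\ll Z^8$. Thus only $O(Z^C)$ geodesics occur.

\subsection{The contribution of the cusp}

\begin{lemma}\label{lem:cusp}
If $\psi\in L_0^2$ is supported in $y>Y_0/2$, then
$\cV_K(\psi)\ll Z^CK^{1/6}\|\psi\|_2^2$.
\end{lemma}

\begin{proof}
By density we may take $\psi$ smooth and compactly supported, with
$\|\psi\|_2=1$. Write $\psi=\sum_h\psi_h(y)e(-hx)$ and
\[
  I_k(\varphi,j)=\int_0^\infty\varphi\Big(\frac X{2\pi j}\Big)\Phi_{k-1}(X)\dd X .
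\]
By \eqref{eqn:Fourier},
\[
  \mu_f(\psi)=\frac{2\pi^2}{(k-1)L_f}\sum_{m,n\geq1}\lambda_f(m)\lambda_f(n)
  \Big(\frac{2\sqrt{mn}}{m+n}\Big)^{k-1}I_k(\psi_{m-n},m+n).
\]
The terms with $m+n>N=10K/Y_0$ are negligible, by the decay of $\Phi_{k-1}$.
Among the others, those with $|m-n|>Z^{11}$ are negligible because of the
$(k-1)$-th power. Note that $N^2\ll Z^{20}K$.

Each $\Phi_{k-1}$ is a probability density, and
$\sum_{k\leq3K}\Phi_{k-1}(X)\ll e^{-X/K}$. The Cauchy--Schwarz inequality
therefore gives, for any $\varphi$,
\begin{equation}\label{eqn:I}
  \sum_{k\leq3K}\sum_{j\geq1}|I_k(\varphi,j)|^2
  \ll\int_0^\infty|\varphi(y)|^2\sum_{j\geq1}je^{-2\pi jy/K}\dd y
  \ll K^2\int_0^\infty|\varphi(y)|^2\frac{\dd y}{y^2}.
\end{equation}

For $h=m-n\neq0$, write
$\lambda_f(m)\lambda_f(n)=\sum_{d\mid(n,h)}\lambda_f(n(n+h)/d^2)$. There are
$O(Z^C)$ pairs $(h,d)$. For each of them the integers $n(n+h)/d^2\leq N^2$ are
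distinct. By \eqref{eqn:sieve} and \eqref{eqn:I}, these terms contribute
$O(Z^CK^{-3}(K+N^2)K^2)=O(Z^C)$ to $\cV_K(\psi)$.

Since $\lambda_f(n)^2=\sum_{d\mid n}\lambda_f(d^2)$, the terms $m=n$ sum to
\[
  \sum_{d\leq N}\lambda_f(d^2)I_k(\varphi,2d),\qquad
  \varphi(y)=\sum_{j\geq1}\psi_0(y/j),
\]
up to a negligible error. Put
$\widetilde\psi_0(s)=\int_0^\infty\psi_0(y)y^{-s-1}\dd y$. As $\psi$ has mean
zero, $\widetilde\psi_0(1)=0$, and so
\[
  \varphi(y)=\frac1{2\pi i}\int_{(1/2)}\zeta(s)\widetilde\psi_0(s)y^s\dd s .
\]
We have $|\int X^{1/2+it}\Phi_{k-1}(X)\dd X|^2=(k-1)b_k(t)$. Truncating the
integral to $|\Im s|\leq ZK^{1/2}$ therefore changes $I_k(\varphi,2d)$
negligibly. For the truncated function, Plancherel's theorem and Weyl's bound
give $\int|\varphi|^2y^{-2}\dd y\ll ZK^{1/6}$. By \eqref{eqn:sieve} and
\eqref{eqn:I}, the terms $m=n$ contribute $O(Z^CK^{1/6})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:QV}]
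Split $\psi$ as in \eqref{eqn:split} with $Y=Y_0$. Since $\cV_K^{1/2}$ and
$\cQ_K^{1/2}$ are seminorms,
\[
  \big(\cV_K(\psi)^{1/2}-\cQ_K(\psi)^{1/2}\big)^2
  \ll|\cV_K(\psi^\flat)-\cQ_K(\psi^\flat)|+\cV_K(\psi^\sharp)+\cQ_K(\psi^\sharp).
\]
Apply \eqref{eqn:bulk}, Lemma \ref{lem:cusp} and \eqref{eqn:b} to the three
terms, and recall that $\|\psi^\sharp\|_2^2\leq2\int_{y>Y_0}\psi^2\dd\mu$.
\end{proof}

\subsection{Short intervals of weights}

Let $K^{1/4}\leq\Delta\leq K^{1/2}$, and let $\psi$ and $Y$ be as in Theorem
\ref{thm:short}. By Lemma \ref{lem:diag}(i) and \eqref{eqn:R}, it remains to
prove
\begin{equation}\label{eqn:goal}
  \iint|\cO(z,w)\psi(z)\psi(w)|\dd\mu z\dd\mu w
  \ll Z^C\big(K^{3/2}\Delta^{-5/2}+Y^4K^{1/2}\big).
\end{equation}
Insert a smooth dyadic partition of unity in $n$, and consider one piece
$n\asymp N$, where $1\leq N\ll KZ$. Put
\[
  \sigma=\sqrt{N/K},\qquad P=Z^3\sqrt N/\Delta .
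\]
Write $\gamma=\xi+\eta/2$ and $\gamma'=\xi-\eta/2$, with coordinates
$\xi=(\alpha,\beta)$ and $\eta=(\alpha_0,\beta_0)$. Here $\xi\in\Lambda+\eta/2$,
and the integer $[\xi,\eta]=\det\gamma-\det\gamma'$ must vanish. By
\eqref{eqn:ranges} and \eqref{eqn:eta}, at a negligible cost we may restrict the
sum to
\[
  \eta\neq0,\qquad|\alpha_0|\leq P,\qquad|\beta_0|\leq Z^3\sigma,
\]
and insert a smooth cutoff to $|\beta|\ll Z^2\sigma$. We make no further use of
the average over $k$. Fix $k$, and let $S(\eta)$ be the sum over $\xi$. Each of
its terms is $O(\sigma^{-2})$.

\subsubsection{The terms with $\det\eta\leq0$}

Here $|\alpha_0|\leq|\beta_0|$. By Lemma \ref{lem:lattice}(ii), a unit box
contains $O(Y)$ lattice points, so there are $O(Z^CY)$ such $\eta$. If there are
any, then $\sigma^{-2}\ll Z^6Y^2$ by Lemma \ref{lem:lattice}(i). We have
$|\alpha|\ll\sqrt{KZ}$ and $|\beta|\ll Z^3$. The equation $[\xi,\eta]=0$ bounds
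the component of $\alpha$ along $\alpha_0$ by $|\beta||\beta_0/\alpha_0|$.
Covering this region by unit boxes, we get
\[
  S(\eta)\ll Z^CY^3K^{1/2}\min\big(K^{1/2},|\beta_0/\alpha_0|\big).
\]
The terms with $|\beta_0|\leq100|\alpha_0|$ thus contribute
$O(Z^CY^4K^{1/2})$. For the others, $1\leq-\det\eta\leq Z^8$, and
\eqref{eqn:dist} gives $|\alpha_0/\beta_0|\asymp\dist(\eta\bar z,w)<1/10$.
Unfolding the $w$-integral leaves $O(Z^C)$ integrals of the form
\[
  \int_{B(z',1/10)}\min\big(K^{1/2},\dist(z',w)^{-1}\big)|\psi(w)|\dd\mu w .
\]
Each is $O(\log K)$ because $\psi$ is diffuse. These terms are therefore
admissible in \eqref{eqn:goal}.

\subsubsection{The terms with $\det\eta>0$}

Put $\rho=|\alpha_0|$, so that $\rho\geq1$ and $|\beta_0|<\rho$. Rotate the
$\alpha$-plane to make $\alpha_0=\rho$, and write $\alpha=p+iq$. With
$j=[\xi,\eta]$ we have
\[
  p=p_0+\frac j{2\rho},\qquad p_0=\frac{\Re(\beta\bar\beta_0)}\rho,\qquad
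  |p_0|\leq|\beta| .
\]
On the real hyperplane $j=0$,
\[
  n=q^2+\tfrac14\rho^2+p_0^2-|\beta|^2-\tfrac14|\beta_0|^2,\qquad
  \alpha(\gamma)\overline{\alpha(\gamma')}=(q-\tfrac i2\rho)^2+p_0^2 .
\]
In particular $|q|\asymp\sqrt N$, and
\[
  \frac n{\alpha(\gamma)\overline{\alpha(\gamma')}}
  =e^{2i\arctan(\rho/2q)}\frac{1+X_1}{1+X_2},\quad
  X_1=\frac{p_0^2-|\beta|^2-\frac14|\beta_0|^2}{q^2+\frac14\rho^2},\quad
  X_2=\frac{p_0^2}{(q-\frac i2\rho)^2}.
\]
This quotient has modulus at most $1$. As functions of $q/\sqrt N$ and
$\beta/\sigma$, the quantities $kX_1$, $kX_2$ and their derivatives are
$O(Z^6)$. By \eqref{eqn:V}, the summand of $S(\eta)$ therefore has the form
\[
  \Omega(q,\beta)=\sigma^{-2}e^{2ik\arctan(\rho/2q)}\,
  U(q/\sqrt N,\beta/\sigma).
\]
Here $U(q',\beta')$ is supported in $|q'|\asymp1$, $|\beta'|\ll Z^2$, and its
derivatives of order $m$ are $O(Z^{6m})$.

Choose a smooth $\chi$ supported in $(-1,1)$ with $\chi(0)=1$. Then
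$S(\eta)=\sum_{\xi\in\Lambda+\eta/2}\chi(j)\Omega(q,\beta)$, and we apply
Poisson summation. For $\nu=(p_1+iq_1,\beta_1)\in\Lambda$,
\[
  [\xi,\nu]=\frac{jp_1}\rho+2qq_1-2\Re(\beta\bar\beta_2),\qquad
  \beta_2=\beta_1-\frac{p_1\beta_0}\rho .
\]
Since $\dd p=\dd j/(2\rho)$, we obtain
\[
  S(\eta)\ll\frac1\rho\sum_{\nu\in\Lambda}
  \Big|\widehat\chi\Big(\frac{p_1}\rho\Big)\Big|\,
  \Big|\int_{\mathbb C}\int_{\mathbb R}\Omega(q,\beta)\,
  e\big(2\Re(\beta\bar\beta_2)-2qq_1\big)\dd q\dd\beta\Big| .
\]
The phase $2k\arctan(\rho/2q)$ has first derivative $O(\rho\sigma^{-2})$.
Repeated integration by parts restricts the sum, up to a negligible error, to
\[
  |p_1|\leq Z\rho,\qquad|q_1|\leq Z^C\rho\sigma^{-2},\qquad
  |\beta_1|\leq Z^C\sigma^{-1}.
\]
This region is covered by $O(Z^C\sigma^{-4})$ translates of the box
$|\alpha|\leq\rho$, $|\beta|\leq1$. Lemma \ref{lem:lattice}(iii) applies because
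of the point $\eta$, so the region contains $O(Z^C\sigma^{-4}\rho^2\sqrt{yv})$
points $\nu$.

The second derivative of the phase is $2k\rho q/(q^2+\rho^2/4)^2$, of size
$K\rho N^{-3/2}$. By the second derivative test in $q$, each double integral is
$O(Z^C\rho^{-1/2}\sigma^{3/2}K^{1/4})$. Therefore
\[
  S(\eta)\ll Z^C\sqrt{yv}\,\rho^{1/2}\sigma^{-5/2}K^{1/4}.
\]
By Lemma \ref{lem:lattice}(iii) again, there are $O(Z^CP^2\sqrt{yv})$ choices of
$\eta$. Their total contribution to $\cO(z,w)$ is
\[
  \ll Z^Cyv\,(P/\sigma)^{5/2}K^{1/4}\ll Z^Cyv\,K^{3/2}\Delta^{-5/2}.
\]
Since $\int_\X y|\psi|\dd\mu\leq1$ and there are $O(\log K)$ values of $N$, this
proves \eqref{eqn:goal}, and with it Theorem \ref{thm:short}. \qed

\end{document}
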